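# Energy stability of perfectly matched layers with variable damping on unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme that is energy stable for Maxwell's equations may acquire growing solutions when a perfectly matched layer (PML) is attached to it. The existing discrete estimates that exclude such growth in several dimensions assume constant damping. We prove a discrete energy estimate for variable damping in three dimensions, on all sufficiently fine shape-regular tetrahedral meshes, for the upwind discontinuous Galerkin method of any degree $p\ge0$. After a small shift $\partial_t\to\partial_t+\varepsilon$ in the layer alone, the discrete layer is passive. The physical energy therefore never exceeds its initial value, for every scatterer and every energy stable interior scheme. The result covers Bérenger's Cartesian layer, with its edges and corners, and a class of thin conformal layers. For the conformal layers the shift is as small as the discretization error, and the error is $O(h^{p+1/2})$ up to logarithms, with a constant that grows linearly in time.

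## 1. Introduction

Late time growth is a long-standing defect of computations with Bérenger's PML [7, 1]. Duru [12] traced much of it to the numerical treatment of boundaries. For the two-dimensional Maxwell equations he constructed summation-by-parts schemes which have no growing modes when the damping is constant. For variable damping his estimate allows growth like $e^{t\max\sigma}$. He proposed extending the analysis to finite volume, finite element and discontinuous Galerkin (DG) methods.

That programme has been carried out for constant damping. There are estimates in the Laplace space for DG methods on tensor product elements [13, 15], and estimates in the time domain for the Yee scheme [4] and the scalar wave equation [2]. The review [14] surveys these results. A working layer, however, has damping that rises from zero. For such a layer the finite element estimate of Ludvigsson, Duru and Kreiss [21] holds in the half-plane $\operatorname{Re}s>\max|\sigma'/\sigma|$, and so it permits exponential growth.

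More is known before discretization. Variable damping has been analysed in free space, for spherical layers and in homogeneous waveguides [11, 9, 5], and well-posedness on a box is proved for Pauli's equations in [18]. These arguments do not transfer directly to an unstructured mesh. Moreover, a heterogeneity placed away from the layer can destabilize even the continuous problem [6]. The practical question has thus remained open: can a graded PML be attached to an arbitrary energy stable computation, on a general mesh, without losing stability or accuracy?

Our first objective is to settle the stability part for the three-dimensional Maxwell equations. We discretize the standard uniaxial PML [17] by the standard upwind DG method [19] and replace $\partial_t$ by $\partial_t+\varepsilon$ in the layer. We prove that the discrete layer never returns more energy than it has received (Theorem 5.2). The physical region may be trapping, may be meshed in any way, and may be discretized by any energy stable method. The direct energy method needs a shift as large as the damping. Here the shift can be exponentially small in the damping.

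Our second objective is to retain accuracy. Around any smooth convex body with positive curvature we construct an arbitrarily thin layer for which $\varepsilon=h^{p+1/2}$ suffices. We prove convergence with the usual DG order (Theorem 6.1). To our knowledge these are the first long time energy and error estimates for a PML with variable damping on unstructured meshes.

The proof does not look for a local energy of the PML equations. It shows that the negative part of the PML damping is paid for by the energy in a thin undamped buffer and by the jumps of the DG solution. At high frequencies we use the forward-wave property of [3] in a discrete form. At bounded frequencies we compare with an exact solution, using the stretched fundamental solution [20] and interior estimates in the manner of Nitsche and Schatz [22]. The role of numerical dissipation in one-dimensional layers was studied in [16].

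Section 2 recalls the equations and the scheme, and Section 3 defines the layers. Sections 4 and 5 contain the continuous and the discrete analysis. Section 6 treats accuracy and Section 7 summarizes. The main estimate is proved in the appendices.

## 2. Preliminary

### 2.1. Maxwell's equations

For $u=(E,H)$ and $\xi\in\mathbb R^3$ put
$$Au=(\operatorname{curl}H,-\operatorname{curl}E),\qquad A(\xi)u=(\xi\times H,-\xi\times E).$$
The operators $\nabla$ and $\operatorname{div}$, and all $3\times3$ matrices, act on the two components separately. The matrix $A(\xi)$ is symmetric, with eigenvalues $0,\pm|\xi|$. The operator $A$ is formally skew-adjoint, and
$$A\nabla=0,\qquad \operatorname{div}A=0,\qquad A^2=-\operatorname{curl}\operatorname{curl},\qquad A(\theta u)=\theta Au+A(\nabla\theta)u .$$
We consider
$$\Theta u_t=Au+f. \tag{2.1}$$
The material matrix $\Theta(x)$ is symmetric, bounded and uniformly positive definite, and equals $I$ outside the scatterer. Perfectly conducting obstacles are allowed.

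### 2.2. A stable discrete approximation

On a conforming tetrahedral mesh, let $V_h$ be the space of piecewise polynomial fields of degree $p\geq 0$, and let $\Pi$ be the $L^2$ projection onto it. On a face $F$ with normal $n$ pointing from the side $-$ to the side $+$, put $[\![u]\!]=A(n)(u^--u^+)$ and $\{u\}=\frac12(u^-+u^+)$. The upwind form is
$$\begin{aligned}b^{\rm up}(u,w)&=-\sum_T(Au,w)_T+\sum_F\big([\![u]\!],\{w\}+\tfrac12[\![w]\!]\big)_F\\&=\sum_T(u,Aw)_T+\sum_F\big(\tfrac12[\![u]\!]-\{u\},[\![w]\!]\big)_F .\end{aligned}\tag{2.2}$$
A face on a perfect conductor is counted with weight $\frac12$, and its exterior state is the mirror state $(-\mathsf RE,\mathsf RH)$, where $\mathsf R=I-2nn^T$. Then $\operatorname{Re}b^{\rm up}(u,u)=\frac12\sum_F\|[\![u]\!]\|_F^2$. The case $p=0$ is the upwind finite volume method.

## 3. Termination of a computational domain using a PML

### 3.1. Complex coordinate stretching

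Let $\varphi$ be a smooth convex function, and let $\Phi=\nabla^2\varphi$ have eigenvalues $\sigma_1,\sigma_2,\sigma_3\ge0$. The stretching $x\mapsto x+\nabla\varphi(x)/s$ includes the Cartesian and the conformal layers [10, 23]. It turns the vacuum equations into $Pu=0$, where
$$P=Z-A,\qquad Z=\det M\;M^{-2},\qquad M=s+\Phi. \tag{3.1}$$
For $\{j,k,l\}=\{1,2,3\}$ the eigenvalues of $Z$ are $(s+\sigma_k)(s+\sigma_l)/(s+\sigma_j)$. Hence
$$Z=s+\Phi_0+\Phi_1(s+\Phi)^{-1},\tag{3.2}$$
where $\Phi_0=\operatorname{tr}\Phi-2\Phi$ and $\Phi_1=3\Phi^2-2(\operatorname{tr}\Phi)\Phi+\frac12\big((\operatorname{tr}\Phi)^2-\operatorname{tr}\Phi^2\big)$. In a planar layer $\Phi_0=\operatorname{diag}(-\sigma,\sigma,\sigma)$. This negative entry is what defeats the direct energy method.

### 3.2. Admissible layers

Fix a smooth function $\rho$ such that $\{\rho<1\}$ is bounded and convex. The scatterer lies in $\{\rho<0\}$, and $\Phi=0$ on $\{\rho\le1\}$. The set $\{0<\rho<1\}$ is the *buffer*. We treat two kinds of layer.

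* **Capped layers.** The set $\mathcal O=\{\rho<4\}$ is bounded and convex, and $\varphi$ is defined on it. In the *cap* $\{2\le\rho<4\}$ we require $\Phi_0\ge\tau I$. The polyhedral computational domain satisfies $\{0\le\rho\le3\}\subset D\subset\mathcal O$.
* **Cartesian layers.** The outer boundary of $D$ is that of the box $\prod_j(-L_j,L_j)$ and is perfectly conducting. Here $\Phi=\operatorname{diag}(\sigma_j(x_j))$, where $\sigma_j\ge0$ is smooth, even, $2L_j$-periodic and zero on $[-l_j,l_j]$, with $l_j<L_j$. We assume $\{\rho\le1\}\subset\prod_j(-l_j,l_j)$ and put $\tau=\min_j\int_{-L_j}^{L_j}\sigma_j$.

Let $0<\varepsilon\le1$ and $K\ge2$, with $K\ge1/\varepsilon$ in the Cartesian case. Let $h$ be the mesh size in the layer. We call the layer *admissible* if
$$\varepsilon+\operatorname{tr}\Phi\le K,\qquad \varepsilon+\Phi\ge\frac{\varepsilon+\operatorname{tr}\Phi}{K},\qquad|\partial^\beta\Phi|\le K(\varepsilon+\operatorname{tr}\Phi)\quad(1\le|\beta|\le2p+4),\tag{3.3}$$
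and
$$K^Nh^{p+1}\le\varepsilon,\qquad \tau\ge N\log(K/\varepsilon).\tag{3.4}$$
The number $N$ is fixed in Theorem 5.1.

Throughout, $c$ and $C$ are positive constants that depend only on $p$, the shape regularity of the mesh in the layer, and the geometry ($\rho$, $l_j$, $L_j$). They do not depend on $N$. **We write $X\lesssim Y$ for $X\le K^CY$.**

**Proposition 3.1.** *Let $N$ be given.*

*(a) Let a convex body have a smooth boundary with positive principal curvatures, and let $p+\frac12\le\alpha<p+1$. In any neighbourhood of the body there are capped layers which are admissible for all small $h$, with $\varepsilon=h^\alpha$ and $K=C|\log h|^{2p+5}$.*

*(b) Let $\sigma_j=\sigma_0\sigma_j^0$ with fixed nonzero profiles $\sigma_j^0$. There is $c_1>0$ such that, for large $\sigma_0$, the Cartesian layer is admissible with $\varepsilon=e^{-c_1\sigma_0}$ for all $h\le h_0(\sigma_0)$.*

*Proof.* (a) Let $d$ be the signed distance to the boundary, and let $\kappa_1,\kappa_2$ be the curvatures at the nearest boundary point. Put $\nu=(\kappa_1^2+\kappa_2^2)^{1/2}$. On the boundary the Hessian of $d+\frac12\nu d^2$ has eigenvalues $\kappa_1,\kappa_2,\nu$, which satisfy the strict triangle inequalities. Take $\rho$ to be a large multiple of this function near the boundary. Extend it so that it is negative further inside and larger than $4$ further outside. Then both $\nabla^2\rho$ and $\operatorname{tr}\nabla^2\rho-2\nabla^2\rho$ are positive definite on $\{0\le\rho\le4\}$.

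Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\gamma=\varepsilon(e^{L\vartheta}-1),\qquad L=\log(1+\varepsilon^{-1}\log^2h),\qquad\varphi=\int_0^\rho\gamma .$$
This is a smooth form of geometric grading [8]. We have $\Phi=\gamma\nabla^2\rho+\gamma'\nabla\rho\nabla\rho^T$, $|\gamma^{(k)}|\le CL^k(\varepsilon+\gamma)$ and $L\le C|\log h|$. Therefore
$$c(\varepsilon+\gamma)\le\varepsilon+\Phi\le CL(\varepsilon+\gamma),\qquad|\partial^\beta\Phi|\le CL^{|\beta|+1}(\varepsilon+\gamma),$$
which gives (3.3). In the cap $\gamma=\log^2h$, so we may take $\tau=c\log^2h$. Then (3.4) holds for small $h$.

(b) Condition (3.3) holds with $K$ a fixed multiple of $\sigma_0/\varepsilon$, and $\tau$ is proportional to $\sigma_0$. Choose $c_1$ small, then $\sigma_0$ large, then $h$ small. ∎

## 4. Continuous analysis

Let $a=\operatorname{Re}s\ge\varepsilon$, and put
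$$\mu=a+\operatorname{tr}\Phi,\qquad\lambda=|s|+\mu,\qquad B=\operatorname{Re}Z .$$
The matrix $B$ is real and symmetric. By (3.3), $a+\Phi\ge\mu/K$ and $|\partial^\beta\Phi|\le K\mu$. By (3.4) we may assume $\tau\ge2$.

### 4.1. The PML coefficient

**Lemma 4.1.**

1. *We have $\lambda/(2K)\le|s+\sigma_j|\le\lambda$. The arguments of the numbers $s+\sigma_j$ lie in an interval of length $\Delta<\pi/2$ with $\cos\Delta\ge1/(2K)$.*
2. *We have $|Z-s|+|\partial^\beta Z|\lesssim\varepsilon+\operatorname{tr}\Phi$ for $1\le|\beta|\le2p+4$. Also $|Z|\lesssim\lambda$ and $|\partial_sZ|\lesssim1$.*
3. *At each point there is a real $\alpha_0$ with $\operatorname{Re}(e^{i\alpha_0}Z)\gtrsim\lambda$.*
4. *Everywhere $B\ge a-\min(|s|,\operatorname{tr}\Phi)$. In the cap $B\ge a+\tau/2\ge\max(1,\mu/K)$.*

*Proof.* We have $|s+\sigma_j|\ge\max(|s|,\mu/K)$. If $\sigma_j\le\sigma_k$, then $\operatorname{Re}\big((s+\sigma_j)(\bar s+\sigma_k)\big)\ge|s+\sigma_j|^2$. This proves 1.

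The function $Z$ is homogeneous of degree one in $M$, so its $k$th derivative in $M$ is $\lesssim\lambda^{1-k}$. Together with (3.2) and (3.3) this gives 2.

The eigenvalues $\det M/(s+\sigma_j)^2$ have modulus $\gtrsim\lambda$, and their arguments lie in an interval of length $2\Delta$. This gives 3.

Put $c_j=\sigma_k+\sigma_l-\sigma_j$ and $t=\operatorname{Re}\frac{s}{s+\sigma_j}\in[0,1]$. The eigenvalues of $B-a$ are
$$c_jt+\sigma_k\sigma_l\operatorname{Re}\frac1{s+\sigma_j}\ \ge\ -\sigma_jt\ \ge\ -\min(\sigma_j,|s|).$$
In the cap all $c_j\ge\tau$, and hence all $\sigma_j\ge\tau$. The eigenvalue is then a convex combination of $c_j$ and $\sigma_k\sigma_l/\sigma_j$. The latter is at least $\sigma_k\sigma_l/(\sigma_k+\sigma_l)\ge\tau/2$. ∎

### 4.2. The Green operator

We consider capped layers here; Cartesian layers are treated in Appendix B.5. For $x,x'\in\mathcal O$ put $d=x-x'$, and let a bar denote the average over the segment $[x',x]$. With the principal square root, define
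$$r=(d\cdot\bar M^2d)^{1/2},\qquad\Gamma=\frac{e^{-r}}{4\pi r},\qquad \mathcal NG(x)=\int\Gamma(x,x')G(x')\,dx'.$$

**Lemma 4.2.** *The function $r$ is holomorphic in $\operatorname{Re}s>0$. With $n=d/|d|$,*
$$\bar\lambda|d|\lesssim|r|\lesssim\bar\lambda|d|,\qquad\bar\lambda\gtrsim\lambda(x'),\qquad\operatorname{Re}r\ge\int_{[x',x]}(a+n\cdot\Phi n).$$

*Proof.* In an eigenbasis of $\bar\Phi$ we have $r^2=\sum_j(s+\bar\sigma_j)^2d_j^2$. This avoids $(-\infty,0]$. Lemma 4.1(1) applies to $\bar M$, and so $|r|^2\ge\cos\Delta\sum_j|s+\bar\sigma_j|^2d_j^2$. Since $|\nabla\mu|\le CK\mu$, we have $\mu\ge\mu(x')/2$ on a fraction $c/K$ of the segment. Finally, the imaginary part of $\bar Md$ is parallel to $n$, so $r^2=(n\cdot\bar Md)^2+t$ with $t\ge0$. Adding $t\ge 0$ to a complex number $w$ does not decrease $2(\operatorname{Re}\sqrt w)^2=|w|+\operatorname{Re}w$. ∎

Define
$$RG=M\mathcal N(MG)+M\,A(M^{-1}\nabla)\,\mathcal N(MG)-\nabla\mathcal N(\operatorname{div}G).\tag{4.1}$$

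**Theorem 4.3.** *In the following bounds the constants may contain a factor $(1+|s|)^C$.*

*(a) For $G\in C_c^\infty(\mathcal O)$ we have $PRG=G$ and $P^*R^*G=G$, where the star denotes the formal adjoint.*

*(b) For such $G$,*
$$\|R^*G\|_{C^{p+1}}\lesssim\|G\|_{C^{p+2}}+|s|^{-1}\|\operatorname{div}G\|_{C^{p+2}} .$$

*(c) Let $G\in L^2$ be supported in $\{t_1\le\rho\le t_2\}$, where $t_2\le 3$. Let $X\subset\{\rho\le3\}$ be a set on which $\rho$ differs from every value in $[t_1,t_2]$ by at least $0.04$. Then $PRG=0$ on $X$, and*
$$\|RG\|_{C^{p+2}(X)}\lesssim\|G\|_{H^{-p-1}}+|s|^{-1}\|\operatorname{div}G\|_{H^{-p-1}} .$$
*If $X$ or $\operatorname{supp}G$ lies in $\{\rho\ge2.3\}$, the bound improves by a factor $e^{-2c\tau}$.*

*Proof.* (a) For real $s>0$, the map $y=sx+\nabla\varphi(x)$ is a diffeomorphism of the convex set $\mathcal O$ onto its image, and $r=|y-y'|$. Substituting $u=M\tilde u$ transforms $Pu=G$ into $(1-A_y)\tilde u=MG/\det M$. The divergence in $y$ of the right side is $\operatorname{div}G/\det M$. Since
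$$(1-A)(1+A-\nabla\operatorname{div})=1-\Delta,$$
formula (4.1) is the usual solution formula in the variable $y$. Thus $PRG=G$ for real $s$, and by analytic continuation for $\operatorname{Re}s>0$.

The function $\Gamma$ is symmetric, and $M(x)^{-1}\nabla_x\Gamma$ changes sign when $x$ and $x'$ are exchanged. Therefore $R^*$ is (4.1) with $(s,A)$ replaced by $(\bar s,-A)$. The same replacement turns $P$ into $P^*$.

(b) Substitute $x'=x-d$ and differentiate in $x$ at fixed $d$. The derivatives of $\bar M$ are $\lesssim\bar\lambda$, so those of $r$ are $\lesssim|r|$. By Lemma 4.2, $\Gamma M(x')$ and its derivatives are $\lesssim|d|^{-1}$, while $\Gamma$ and its derivatives are $\lesssim(|s||d|)^{-1}$. The coefficients of $MA(M^{-1}\nabla)$ are homogeneous of degree zero in $M$, so they and their derivatives are $\lesssim1$. Integration in $d$ gives the bound.

(c) Here $|d|\ge c$. The same kernel bounds then hold for up to $2p+4$ separate derivatives in $x$ and $x'$, with the extra factor $e^{-\operatorname{Re}r}$. In the last case a part of each segment, of length bounded below, lies in the cap. There $\Phi\ge\tau$, so $\operatorname{Re}r\ge2c\tau$. The identity $PRG=0$ follows from (a) by mollification. ∎

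We keep this value of $c$. For $cN\ge1$, condition (3.4) gives $e^{-c\tau}\le\varepsilon K^{-cN}$.

## 5. Discrete approximation and discrete stability analysis

### 5.1. The discrete PML

Let $\mathcal L$ be the union of the tetrahedra that meet $\{\rho\ge0\}$, and let $D_0=D\setminus\mathcal L$. We assume $\Theta=I$ on $\mathcal L$. The mesh of $\mathcal L$ is shape regular, but it need not be quasi-uniform. Put
$$J(u)^2=\tfrac12\sum_{F\text{ interior to }\mathcal L}\|[\![u]\!]\|_F^2 .$$
Let $V_h^0$ consist of the discrete fields that vanish on $D_0$ and on every tetrahedron touching $\partial\mathcal L$. For a Cartesian layer the walls of the box count as interior faces, with weight $\frac12$, and not as part of $\partial\mathcal L$.

Let $b$ be **any** real bilinear form on $V_h$ such that
$$b(u,w)=b^{\rm up}(u,w)\quad(w\in V_h^0),\qquad\operatorname{Re}b(u,u)\ge J(u)^2.\tag{5.1}$$
Thus the interior scheme is arbitrary as long as it is energy stable. For a capped layer the same is true of the outer boundary procedure.

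Let $(\cdot,\cdot)_h$ be a quadrature on $\mathcal L$ with positive weights, exact for degree $3p$ on each tetrahedron. The auxiliary field $q$ is stored at its nodes. The scheme is
$$\begin{gathered}(\Theta u_t,w)_{D_0}+(\mathcal Zu,w)_h+b(u,w)=(f,w)\qquad(w\in V_h),\\ \mathcal Zu=u_t+(\varepsilon+\Phi_0)u+\Phi_1q,\qquad q_t+(\varepsilon+\Phi)q=u .\end{gathered}\tag{5.2}$$
If $z$ is dual to time, the symbol of $\mathcal Z$ is $Z$ evaluated at $s=z+\varepsilon$.

### 5.2. Discrete energy estimates in the Laplace space

**Theorem 5.1.** *There is $N$, depending only on $p$, the shape regularity and the geometry, such that the following holds for every admissible layer. Let $a=\operatorname{Re}s\ge\varepsilon$, and let $v\in V_h$ satisfy*
$$(Zv,w)_h+b^{\rm up}(v,w)=(f,w)+\sum_F(g,[\![w]\!])_F\qquad(w\in V_h^0).\tag{5.3}$$
*Then, with norms taken over $\mathcal L$ and its interior faces,*
$$\operatorname{Re}(Zv,v)_h+\tfrac14J(v)^2\ \ge\ K^{-C}a\|v\|^2-\tfrac14\|g\|^2-\frac{K^C}{a}\|f\|^2 .\tag{5.4}$$

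No condition is imposed on $v$ at $\partial\mathcal L$. The proof is given in Appendix B.

### 5.3. Discrete energy estimates in the time domain

**Theorem 5.2.** *Let the layer be admissible.*

*(a) (Passivity.) Let $(u,q)$ be a real $C^1$ trajectory on $\mathcal L$ that starts from rest. Suppose that it satisfies the equation for $q$, and that $(\mathcal Zu,w)_h+b^{\rm up}(u,w)=0$ for all $w\in V_h^0$. Then for every $t\ge0$,*
$$\int_0^t\big[(\mathcal Zu,u)_h+J(u)^2\big]\,dt'\ge0 .$$

*(b) If $f=0$ and the layer starts from rest, every solution of (5.2) satisfies*
$$(\Theta u(t),u(t))_{D_0}\le(\Theta u(0),u(0))_{D_0}\qquad\text{for all }t\ge0 .$$

*(c) If $f=0$, every solution $(u,q)$ of (5.2) is bounded for $t\ge0$, whatever its initial data. Suppose also that $b=b^{\rm up}$ and that the whole mesh is shape regular. Then the classical fourth order Runge–Kutta approximations are bounded for $\Delta t\le c_\Theta h_{\min}$, where $c_\Theta>0$ is independent of the damping.*

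*(d) If the shift $\varepsilon$ is omitted from (5.2), every eigenvalue of the scheme has real part less than $\varepsilon$.*

*Proof.* (a) Let $b_{\mathcal L}$ be the first expression in (2.2), restricted to $\mathcal L$ and its interior faces, plus $\frac12(A(n)u,w)_{\partial\mathcal L}$. It agrees with $b^{\rm up}$ for $w\in V_h^0$, and $\operatorname{Re}b_{\mathcal L}(u,u)=J(u)^2$. Define a discrete field $G$ on $\mathcal L$ by
$$(\mathcal Zu,w)_h+b_{\mathcal L}(u,w)=(G,w).\tag{5.5}$$
Then $G\perp V_h^0$. Set $G=0$ after time $t$, and continue $(u,q)$ by (5.5).

This system of ordinary differential equations has no eigenvalue with $\operatorname{Re}z\ge0$. Indeed, an eigenvector would have $u\ne0$ and $\operatorname{Re}(Zu,u)_h+J(u)^2=0$, contrary to (5.4). The continued solution therefore decays exponentially. Its Fourier transform satisfies (5.3) with $s=\varepsilon+i\omega$ and $f=g=0$. By Plancherel's theorem and (5.4),
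$$\int_0^t(G,u)\,dt'=\frac1{2\pi}\int\big[\operatorname{Re}(Z\hat u,\hat u)_h+J(\hat u)^2\big]\,d\omega\ge0 .$$

(b) Take $w=u$ in (5.2), integrate in time, and use (5.1) and (a).

(c) Consider the resolvent equation at $\operatorname{Re}z>0$, and eliminate $q$. This leaves
$$z(\Theta v,w)_{D_0}+(Zv,w)_h+b(v,w)=(f,w),$$
with $f$ bounded by the data. Taking $w=v$ and using (5.4) gives
$$\operatorname{Re}z\,(\Theta v,v)_{D_0}+K^{-C}a\|v\|_{\mathcal L}^2\le K^C\|f\|^2/a+\|f\|\|v\| .\tag{5.6}$$
So the resolvent is $O(1/\operatorname{Re}z)$ as $\operatorname{Re} z\to0$. All eigenvalues lie in $\operatorname{Re}z\le0$, and the imaginary ones are semisimple.

For $b=b^{\rm up}$ the spectral radius is at most $C_\Theta/h_{\min}+CK^2$, and $K^2\le1/h$ by (3.4). The stability region of the Runge–Kutta method contains the closed left half-disc of radius $2$ (see [25]). Its amplification factor has modulus less than one in the open half-disc, by the maximum principle.

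(d) Without the shift $s=z$, and (5.6) with $f=0$ excludes eigenvalues with $\operatorname{Re}z\ge\varepsilon$. ∎

Part (a) makes no reference to $D_0$. The layer may therefore also be coupled to nonlinear or dispersive interior models that obey an energy inequality.

## 6. Accuracy

Take the layer of Proposition 3.1(a), let $b=b^{\rm up}$, and let the whole mesh be shape regular with size $h$. Let $u$ solve (2.1) in the unbounded domain, starting from rest. We assume that the source is supported in $D_0$ and is switched on smoothly, and that any obstacles are polyhedra fitted by the mesh. Let $u_h$ solve (5.2) with the same data. We write $\|\cdot\|_{p+1}$ for the broken $H^{p+1}$ norm over the tetrahedra that meet $\{\rho\le\frac12\}$.

**Theorem 6.1.** *There is an integer $k$ such that, for $h\le h_0$ and $1\le t_*\le h^{-\alpha}$,*
$$\int_0^\infty e^{-2t/t_*}\|u-u_h\|_{D_0}^2\,dt\le C_\Theta|\log h|^C\big(t_*^2h^{2\alpha}+t_*h^{2p+1}\big)\sum_{i\le k}\int_0^\infty e^{-2t/t_*}\|\partial_t^iu\|_{p+1}^2\,dt .$$

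*Proof.* Let $\operatorname{Re}z=1/t_*\ge\varepsilon$, and put $\Lambda=(1+|z|)^C\|\hat u\|_{p+1}$. Choose $\chi\in C_c^\infty(\{0.1<\rho<2.9\})$ equal to $1$ on $\{0.2\le\rho\le2.8\}$. Let $S$ be the part of $-A(\nabla\chi)\hat u$ in the buffer. Since $(z-A)\hat u=0$ there, $\operatorname{div}S=z\nabla\chi\cdot\hat u$.

Take $R$ at $s=z$. On the convex set $\{\rho<1\}$, formula (4.1) is the free space formula. Hence $RS=\hat u$ on $\{0.2<\rho<1\}$. Define $u_*=\hat u$ on $\{\rho\le0.5\}$ and $u_*=\chi RS$ on $\{\rho\ge0.25\}$. By Theorem 4.3(c), the broken $H^{p+1}$ norm of $u_*$ is $\lesssim\Lambda$, and
$$\|(Z(z)-A)u_*\|_{\mathcal L}\lesssim e^{-c\tau}\Lambda .$$

Put $\xi=u_*-\Pi u_*$ and $v=\hat u_h-\Pi u_*$. The second form of (2.2) gives
$$z(\Theta v,w)_{D_0}+(Z(z+\varepsilon)v,w)_h+b^{\rm up}(v,w)=(f_1,w)+\sum_F(g,[\![w]\!])_F,$$
where $g=\frac12[\![\xi]\!]-\{\xi\}$. Thus $\|g\|\lesssim h^{p+1/2}\Lambda$. The term $f_1$ collects the projection error, the quadrature error (Lemma A.2), the cutoff error, and $Z(z+\varepsilon)-Z(z)$. Allowing constants to depend on $\Theta$, we obtain
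$$\|f_1\|\lesssim(h^{p+1}+e^{-c\tau}+\varepsilon)\Lambda\lesssim\varepsilon\Lambda .$$
Take $w=v$, use (5.4), and absorb the jumps. This gives $\|v\|^2\lesssim t_*^2\|f_1\|^2+t_*\|g\|^2$. Plancherel's theorem completes the proof. ∎

## 7. Summary and outlook

A graded PML discretized by the upwind DG method is passive on all sufficiently fine shape-regular tetrahedral meshes, after a small shift in the layer. It can be attached to any scatterer and any energy stable scheme. For capped layers the shift costs no order of accuracy. Without the shift, their growth rate is less than $h^\alpha$ for any fixed $\alpha<p+1$ and small $h$.

There are three limitations. We have not computed $N$ or $h_0$. For the Cartesian layer we have proved stability only, under a condition that makes $h$ smaller than a power of $\varepsilon$. Finally, the proof uses the upwind dissipation in the layer, so it does not apply to central fluxes there. Extending it to elastic waves is a natural next step.

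## Appendix A. Some useful lemmata

All tetrahedra below lie in the interior of $\mathcal L$. We write $\omega_T$ for the union of the tetrahedra that touch $T$.

**Lemma A.1.** *For $\Psi\in H^1$ there is a continuous piecewise polynomial $I\Psi$ of degree $p+1$, vanishing on $T$ if $\Psi=0$ on $\omega_T$, such that*
$$\|\nabla(\Psi-I\Psi)\|_T\le C\|(I-\Pi)\nabla\Psi\|_{\omega_T}.$$

*Proof.* Veeser's local decoupling theorem [24, Theorem 3.1] provides such a local interpolant with
$$\|\nabla(\Psi-I\Psi)\|_T\le C\sum_{T'\subset\omega_T}\inf_{Q\in\mathbb P_{p+1}}\|\nabla(\Psi-Q)\|_{T'} .$$
On a reference tetrahedron the gradients form a closed subspace of $L^2$. Its sum with the finite-dimensional space $\mathbb P_p^3$ is closed, and its intersection with that space is $\nabla\mathbb P_{p+1}$. So the distance from a gradient to $\nabla\mathbb P_{p+1}$ is at most a constant times its distance to $\mathbb P_p^3$. The covariant affine transformation preserves all three spaces. ∎

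**Lemma A.2.** *Let $m$ be a matrix function whose derivatives of orders $1,\dots,p+1$ are $\lesssim1$, and let $v,w\in V_h$. Then*
$$|(mv,w)_h-(mv,w)_{\mathcal L}|\lesssim h^{p+1}\|v\|\|w\|,\qquad\|(I-\Pi)(mv)\|_T\lesssim h\|v\|_T .$$
*If also $|m|\lesssim1$, $u$ is smooth and $e=v-u$, then*
$$\|(I-\Pi)(mv)\|_T+\|(I-\Pi)(me)\|_T\lesssim h\|e\|_T+h^{p+1}\|u\|_{H^{p+1}(T)} .$$

*Proof.* For the first two bounds, subtract from $m$ its Taylor polynomial of degree $p$ or $0$ on each tetrahedron. For the third, write $mv=m\Pi e+mu-m(I-\Pi)u$. ∎

For a set $X$, let $j_X^2$ be the sum of $\|[\![v]\!]\|_F^2+\|g\|_F^2$ over the interior faces of $\mathcal L$ that meet $X$. Put $j^2=2J(v)^2+\|g\|^2$.

**Lemma A.3.** *Let $v$ satisfy (5.3) with exact integration and with $f\in V_h$. In $\{0.05<\rho<2.95\}$ we have, as distributions,*
$$Pv=f+(I-\Pi)(Zv)+\mathfrak r,\qquad|\langle\mathfrak r,y\rangle|\le Ch^{k-1/2}j_{X}\|y\|_{H^k}\quad(1\le k\le p+1).$$
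*Here $X$ is the union of the tetrahedra that meet $\operatorname{supp}y$. Moreover $(Zv-f,\nabla I\Psi)=0$ for every $\Psi$ supported in that region.*

*Proof.* For $y\in H^1$ we have $\langle Pv,y\rangle=(Zv,y)+b^{\rm up}(v,y)$. Subtract (5.3) with $w=\Pi y$, and put $y'=y-\Pi y$. Since $(Av,y')_T=0$, we find
$$\langle\mathfrak r,y\rangle=\sum_F\big([\![v]\!],\{y'\}+\tfrac12[\![y']\!]\big)_F-\sum_F(g,[\![y']\!])_F .$$
Now use $\|y'\|_{\partial T}\le Ch_T^{k-1/2}|y|_{H^k(T)}$. For $w=\nabla I\Psi$ we have $Aw=0$ on each tetrahedron and $[\![w]\!]=0$. The second form of (2.2) gives the last statement. ∎

## Appendix B. Proof of Theorem 5.1

We treat capped layers in B.1–B.4 and Cartesian layers in B.5. The number $N$ is chosen last. By (3.4), $h$ may therefore be taken smaller than any fixed power of $1/K$.

### B.1. Reductions

By Lemma A.2, the quadrature changes $f$ by a term of norm $\lesssim h^{p+1}\|v\|$. We include this term in $f$, replace $f$ by $\Pi f$, and integrate exactly. Put
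$$\eta=\|f\|+h^{p+1/2}j+(h^{p+1}+e^{-c\tau})\|v\|,\qquad\mathcal R=hj^2+\eta^2/a .$$
We shall prove
$$(Bv,v)\ge K^{-C}a\|v\|^2-K^C\mathcal R.\tag{B.1}$$
If $a\ge2K$, then $B\ge a/2$ and there is nothing to prove. So let $a\le2K$.

Let $W_0=\{0.4\le\rho\le2.6\}$ and $W=\{0.3<\rho<2.7\}$. Fix $\ell=K^{-C}$ with $C$ large. Choose smooth real functions $\theta_i$, supported in balls of radius $\ell$ with centres $x_i$, such that $\sum\theta_i^2\le1$, with equality on $W_0$. We may arrange that their number and their derivatives are $\lesssim1$, and that the concentric balls $U_i$ of radius $3\ell$ lie in $W$ and have bounded overlap.

On $U_i$ the functions $\mu$ and $\lambda$ vary by at most a factor two. By Lemma 4.1(2), Lemma 4.1(3) holds on $U_i$ with a single angle. We write $\|\cdot\|_i$ and $j_i$ for the quantities on $U_i$, put $\mu_i=\mu(x_i)$ and $\lambda_i=\lambda(x_i)$, and abbreviate $\theta=\theta_i$. The norm of $H^{-k}(\mathbb R^3)$ is $\|\cdot\|_{-k}$.

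### B.2. High frequencies

Let $\delta$ be a large negative power of $K$, to be fixed below. Suppose $\omega=|\operatorname{Im}s|\ge\delta^{-p-1}$ and $h\le\delta$. By conjugation we may assume $\operatorname{Im}s>0$. In this subsection the implied constants do not depend on $\delta$. Put $V=\theta v$ and $\eta_i=\|f\|_i+h^{1/2}j_i$.

*Step 1: Fourier decomposition.* Since $|Z-i\omega|\lesssim1$, Lemma A.3 gives
$$(i\omega-A)V=G+\theta\mathfrak r,\qquad\|G\|\lesssim\|v\|_i+\|f\|_i,\qquad\|\theta\mathfrak r\|_{-1}\lesssim h^{1/2}j_i .$$
Decompose $V=V_++\nabla\psi+V_1$ orthogonally in Fourier space, as follows.

* $V_+$ is the component in the eigenspace $+|\xi|$ of $A(\xi)$, restricted to $|\xi|\le2\omega$.
* $\nabla\psi$ is the component in the kernel of $A(\xi)$, restricted to $|\xi|>\omega$.
* $V_1$ is the rest. On it the symbol $\omega-A(\xi)$ has modulus at least $(\omega+|\xi|)/3$.

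Consequently
$$\|V_1\|\lesssim\delta\|v\|_i+\eta_i,\qquad\|\psi\|\le\omega^{-1}\|V\|,\qquad\|\nabla V_+\|\le2\omega\|V\| .\tag{B.2}$$

*Step 2: coarse tetrahedra.* Call $T\subset U_i$ coarse if $\omega h_T>\delta$, and fine otherwise. Testing (5.3) on $T$ gives $(i\omega-A)v|_T=G_T$, where
$$\|G_T\|_T\lesssim\|v\|_T+\|f\|_T+h_T^{-1/2}j_T .$$
On polynomials of degree $p$ we have $A^{p+1}=0$ and $\|A\|\le C/h_T$. Hence $v|_T=\sum_{k\le p}(i\omega)^{-k-1}A^kG_T$. If $T$ is coarse, then $\|v\|_T\le C\omega^{-1}\delta^{-p}\|G_T\|_T$. Since $\omega^{-1}\delta^{-p}\le\delta$ is small, we can absorb $\|v\|_T$ and obtain
$$\|v\|_T\lesssim\|f\|_T+\delta^{-p-1}h^{1/2}j_T .\tag{B.3}$$

*Step 3: the gradient part.* With $\Psi=\theta\psi$,
$$\|\nabla\psi\|^2=(V,\nabla\psi)=-(v,\psi\nabla\theta)+(v,\nabla I\Psi)+(v,\nabla(\Psi-I\Psi)).$$
The first term is $\lesssim\delta\|v\|_i^2$. By Lemma A.3, the second equals $(i\omega)^{-1}(f-(Z-i\omega)v,\nabla I\Psi)$. It is therefore $\lesssim\delta(\|v\|_i+\|f\|_i)\|v\|_i$.

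In the third term, the coarse tetrahedra contribute $\lesssim\delta^{-p-1}\eta_i\|v\|_i$ by (B.3). On the fine tetrahedra we use Lemma A.1 and
$$\nabla\Psi=\theta^2v-\theta V_+-\theta V_1+\psi\nabla\theta .$$
The neighbours of a fine tetrahedron have diameter at most $C\delta/\omega$. By (B.2) and Lemma A.2, the norm of $(I-\Pi)\nabla\Psi$ over all these neighbours is $\lesssim\delta\|v\|_i+\eta_i$. Altogether,
$$\|V-V_+\|^2\lesssim\delta\|v\|_i^2+\delta^{-C}\eta_i^2 .\tag{B.4}$$

*Step 4: positivity.* Let $(E,H)$ lie in the eigenspace $+|\xi|$, and put $n=\xi/|\xi|$. Then $E\perp n$ and $H=-n\times E$. Therefore
$$\bar E\cdot\Phi_0E+\bar H\cdot\Phi_0H=(\operatorname{tr}\Phi_0-n\cdot\Phi_0n)|E|^2=(n\cdot\Phi n)(|E|^2+|H|^2).$$
It follows that $((a+\Phi_0(x_i))V_+,V_+)\ge(\mu_i/K)\|V_+\|^2$. By (3.2) and (3.3), on $U_i$,
$$|B-a-\Phi_0(x_i)|\le CK(\ell+\omega^{-1})\mu_i\le\mu_i/(8K).$$
Hence
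$$(BV,V)\ge\frac{\mu_i}{2K}\|V\|^2-CK\mu_i\|V-V_+\|^2 .$$
Insert (B.4) and sum over $i$. Where $\sum\theta_i^2<1$, either $\Phi=0$ or we are in the cap, so $B\ge\mu/K$ there. We obtain
$$(Bv,v)\ge\Big(\frac1{4K}-K^C\delta\Big)(\mu v,v)-K^C\delta^{-C}(\|f\|^2+hj^2).$$
Fix $\delta$ so that the first bracket is at least $1/(8K)$. This proves (B.1) at high frequencies.

### B.3. Bounded frequencies

It remains to treat $|s|\lesssim1$. Put
$$X=\|v\|_{\{\rho<0.4\}},\qquad Y=X+\eta/a,\qquad\mathcal G=aX^2+\|v\|^2_{\{\rho>2.6\}} .$$
Note that $aY^2\lesssim\mathcal G+\mathcal R$ and $(h^{p+1}+e^{-c\tau})Y\lesssim\eta$.

*Step 1: an exact comparison solution.* Take $\chi$ as in Section 6. Then
$$P(\chi v)=\chi Pv+S_0+S_1,$$
where $S_0$ and $S_1$ are the parts of $-A(\nabla\chi)v$ in the buffer and in the cap. By Lemmas A.2 and A.3,
$$|\langle Pv,y\rangle|\lesssim\eta\|y\|_{H^{p+1}}\qquad\text{if }\operatorname{supp}y\subset\operatorname{supp}\chi.\tag{B.5}$$
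In the buffer $\operatorname{div}P=s\operatorname{div}$, and so $\operatorname{div}S_0=s\nabla\chi\cdot v-\nabla\chi\cdot Pv$. Thus $\|\operatorname{div}S_0\|_{-p-1}\lesssim|s|X+\eta$.

Put $u=RS_0$ and $e=v-u$ on $W$. Theorem 4.3(c) gives $Pu=0$ on $W$, and
$$\|u\|_{C^{p+2}(W)}\lesssim Y,\qquad\|u\|_{C^{p+2}(W\cap\{\rho\ge2.3\})}\lesssim e^{-c\tau}Y\lesssim\eta .\tag{B.6}$$
It also gives $\|RS_1\|_W\lesssim e^{-2c\tau}\varepsilon^{-1}\|v\|\le\eta$.

For $G\in C_c^\infty(W)$, Theorem 4.3(a) gives $(v,G)=\langle P(\chi v),R^*G\rangle$. Therefore
$$(e,G)=\langle Pv,\chi R^*G\rangle+(RS_1,G).$$
By (B.5) and Theorem 4.3(b),
$$|(e,G)|\lesssim\eta\big(\|G\|_{C^{p+2}}+|s|^{-1}\|\operatorname{div}G\|_{C^{p+2}}\big).\tag{B.7}$$

*Step 2: an interior estimate.* Let $\delta\ge h$ be a new small parameter, on which the implied constants do not depend. Put $V=\theta e$, and write $V=\nabla\psi+V_1$ with
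$$\psi=-(1-\Delta)^{-1}\operatorname{div}V,\qquad V_1=(1-\Delta)^{-1}(V-A^2V).$$
Then $\|\nabla\psi\|\le\|V\|$, $\|\psi\|\le\|V\|_{-1}$ and $\|V_1\|\le\|V\|_{-1}+\|AV\|_{-1}$. Also
$$AV=\theta Ze-\theta Pv+A(\nabla\theta)e .$$
Let $\tilde\theta\in C_c^\infty(U_i)$ equal $1$ on $\operatorname{supp}\theta$, with derivatives $\lesssim1$. Lemmas A.2 and A.3 give
$$\|\psi\|+\|V_1\|\lesssim\kappa_i:=\|\tilde\theta e\|_{-1}+h\|e\|_i+h^{1/2}j+\eta .$$
For $\Psi=\theta\psi$ we have $\nabla\Psi=\theta^2e-\theta V_1+\psi\nabla\theta$. Lemmas A.1 and A.2 then give $\|\nabla(\Psi-I\Psi)\|\lesssim\kappa_i$ and $\|\nabla I\Psi\|\lesssim\|e\|_i$.

Since $\operatorname{div}(Zu)=0$, Lemma A.3 gives $(Ze,\nabla I\Psi)=(f,\nabla I\Psi)$. Hence
$$(ZV,V)=(ZV,V_1)-(Ze,\psi\nabla\theta)+(Ze,\nabla(\Psi-I\Psi))+(f,\nabla I\Psi).$$
By Lemma 4.1(3) the left side has modulus $\gtrsim\lambda_i\|V\|^2$. Dividing by $\lambda_i\ge|s|$, we get
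$$\|V\|^2\lesssim\|e\|_i(\kappa_i+\eta/|s|).$$
By (B.7) and the embedding $H^{p+5}\subset C^{p+3}$, we have $\|\tilde\theta e\|_{-p-5}\lesssim\eta/|s|$. Interpolation gives $\|\tilde\theta e\|_{-1}\lesssim\delta\|e\|_i+\delta^{-p-4}\eta/|s|$. Therefore
$$\|\theta e\|^2\lesssim\delta\|e\|_i^2+\delta^{-C}(hj^2+\eta^2/|s|^2).$$

Introduce the weight $m^2=\min(|s|,\mu)$. It satisfies $a\le m^2\lesssim1$ and $m^2/|s|^2\le1/a$, and it varies by at most a factor two on $U_i$. Multiply the last inequality by $m(x_i)^2$ and sum over $i$:
$$\|me\|_{W_0}^2\lesssim\delta\|me\|_W^2+\delta^{-C}\mathcal R .$$
In the buffer $m^2=a$. So (B.6) gives $\|me\|^2_{W\setminus W_0}\lesssim\mathcal G+\mathcal R$. Taking $\delta$ to be a large negative power of $K$, we conclude that
$$\|me\|_{W_0}^2\le\tfrac14\mathcal G+K^C\mathcal R .\tag{B.8}$$

*Step 3: the energy.* Choose $\zeta\in C_c^\infty(\{0.4<\rho<2.6\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{0.5\le\rho\le2.5\}$. By Lemma 4.1(4), $((1-\zeta)Bv,v)\ge\mathcal G$. We expand the remaining part as
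$$(\zeta Bv,v)=(\zeta Bu,u)+2\operatorname{Re}(e,\zeta Bu)+(\zeta Be,e)$$
and bound the three terms in turn.

Since $Zu=Au$, the first term equals $-\frac12(A(\nabla\zeta)u,u)$. Its part in the cap is at least $-K^C\eta^2$, by (B.6). In the buffer, $u$ coincides with the square integrable solution $u_0$ of $(s-A)u_0=S_0$ in $\mathbb R^3$. Let $\zeta_0$ equal $\zeta$ on $\{\rho<1\}$ and $1$ elsewhere. The part in the buffer is then
$$-\tfrac12(A(\nabla\zeta_0)u_0,u_0)=\operatorname{Re}(\zeta_0Au_0,u_0)=a(\zeta_0u_0,u_0)\ge0 .\tag{B.9}$$

For the second term, put $G=A(\nabla\zeta)u$. Since $P^*=Z^*+A$ and $Zu=Au$,
$$2\zeta Bu=\zeta P^*u=P^*(\zeta u)-G .$$
Hence $2(e,\zeta Bu)=\langle Pv,\zeta u\rangle-(e,G)$. Now $\operatorname{div}G=-\nabla\zeta\cdot Zu$. This is $\lesssim|s|Y$ in $C^{p+2}$, because $Z=s$ in the buffer and because of (B.6) in the cap. By (B.5) and (B.7),
$$2|(e,\zeta Bu)|\le K^C\eta Y\le\tfrac14\mathcal G+K^C\mathcal R .$$

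By Lemma 4.1(4), the third term is at least $-\|me\|^2_{W_0}$. With (B.8), these bounds give
$$(Bv,v)\ge\tfrac12\mathcal G-K^C\mathcal R .$$
Finally, $a\|v\|^2\lesssim\mathcal G+aY^2+\|me\|_{W_0}^2\lesssim\mathcal G+\mathcal R$. This proves (B.1) at bounded frequencies.

### B.4. Conclusion

Let $N'=N\min(c,1/(p+1))$, and let $f$ again denote the original source. By (3.4) and $a\ge\varepsilon$,
$$\mathcal R\lesssim\|f\|^2/a+K^{-N'}\big(j^2+a\|v\|^2\big).$$
By Lemma A.2, $\operatorname{Re}(Zv,v)_h$ differs from $(Bv,v)$ by $\lesssim K^{-N}a\|v\|^2$. None of the implied exponents depends on $N$. For $N$ large, (B.1) therefore gives (5.4).

### B.5. Cartesian layers

Reflect the mesh, the solution and the data in the walls, sending $(E,H)$ to $(-\mathsf RE,\mathsf RH)\circ\mathsf R$. By the definition of the wall terms, (5.3) then holds on a periodic mesh of $\mathbb R^3$ with the mirror images of $D_0$ removed. The matrix $\Phi$ extends periodically as the Hessian of a convex function on $\mathbb R^3$. We extend $\rho$ by reflection and take all norms over one period cell.

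Omit the outer cutoffs. That is, take $W=\{\rho>0.3\}$ and $W_0=\{\rho\ge0.4\}$, with $\chi=1$ for $\rho\ge0.2$ and $\zeta=1$ for $\rho\ge0.5$. Then $S_1=0$ and $\mathcal G=aX^2$, and Lemma A.3 holds in $\{\rho>0.05\}$. The cap was used only in the regions just omitted.

Define $R$ on periodic fields by (4.1), integrating over $\mathbb R^3$. We have $\operatorname{Re}r\ge a|d|$, and now $1/a\le K$. For $|s|\lesssim1$ the integrals therefore converge with bounds polynomial in $K$. Theorem 4.3 remains valid, apart from its last sentence, which is no longer needed.

The only step that changes is (B.9). In one copy of the buffer, $u$ is the free field $u_0$ of the source in that copy, plus the fields of the other copies. Let $x'$ lie in the copy with relative index $k\in\mathbb Z^3\setminus\{0\}$. Then $|d_j|\ge c|k_j|$, $|d|\le C|k|$ and $|\int_{x_j'}^{x_j}\sigma_j|\ge|k_j|\tau$. By Lemma 4.2,
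$$\operatorname{Re}r\ge|d|^{-1}\sum_j|d_j||k_j|\tau\ge2c\tau|k|$$
for a suitable $c$. Summing over $k$ gives $|u-u_0|\lesssim e^{-c\tau}Y\lesssim\eta$ on $\operatorname{supp}\nabla\zeta$. Hence (B.9) yields $(\zeta Bu,u)\ge-K^C\eta Y$. This is absorbed like the second term in Step 3, and the proof is complete. ∎
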